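\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand\ten{\otimes}
\newcommand\pd{\partial}
\newcommand\m{\mathfrak{m}}
\newcommand\fe{\mathfrak{e}}
\newcommand\id{\mathrm{id}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\mc{\mathrm{MC}}
\newcommand\Def{\mathfrak{Def}}
\newcommand\HH{\mathrm{H}}
\newcommand\Fil{\mathrm{F}}
\newcommand\gr{\mathrm{gr}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cU{\mathcal{U}}
\DeclareMathOperator{\Sp}{Sp}
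\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\bk}{bk}

\begin{document}
\title{Simplicial Deformation Complexes via Coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In \cite{Pr1}, Pridham proposed simplicial deformation complexes (SDCs) as a substitute for differential graded Lie algebras (DGLAs) which makes sense in every characteristic. The proposal rests on two theorems, one for each arrow in
$$
\text{Deformation Problem}\leadsto\text{SDC}\leftrightsquigarrow\text{DGLA}.
$$
The first (\cite{Pr1} Theorem 3.5) says that a problem built from a monadic and a comonadic adjunction is governed by an explicit SDC. The second (\cite{Pr1} \S6) says that in characteristic zero SDCs are equivalent to non-negatively graded DGLAs, compatibly with cohomology and with deformation groupoids. This paper gives simpler proofs of both, as Theorems \ref{main} and \ref{equiv}, with no finiteness hypotheses.

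The second theorem is the harder, and the saving there is the greater. The original proof passes to simplicial pro-Artinian rings, makes several computations with shuffles, and transports a comultiplication between two normalisations. It then uses a completed form of Quillen's comparison between simplicial and DG algebras (\cite{Q} \S I.4), the homotopy invariance of the cotangent complex, and obstruction theory for both SDCs and DGLAs. None of these steps is needed here. The outside results used are the Dold--Kan, Eilenberg--Zilber and Poincar\'e--Birkhoff--Witt theorems.

The idea is to replace an SDC $E$ by its cosimplicial coalgebra of distributions. For formal reasons, the normalisation $H$ of this is a DG bialgebra, and its primitive elements form the DGLA $L$. The cohomology of the $p$th graded piece of $H$ is detected by the $p$-fold reduced coproduct, which kills $L$ when $p\ge2$. Since $L$ is a filtered retract of $H$, only its first graded piece can have cohomology, and that piece is the tangent complex of $E$. The deformation groupoids can be compared directly, and turn out to be isomorphic.

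For the first theorem, I absorb the comonad into the morphisms of the underlying categories. The monadic adjunction extends to the enlarged categories by its universal property. The SDC axioms then follow from naturality, as they do for a single monad, and no compatibility axioms for a distributive law have to be checked.

The results of \cite{Pr1} were published in \cite{Pr2}; all my references and comparisons are to the text of \cite{Pr1}. The later papers \cite{Pr3} and \cite{Pr4} extend them to derived deformations, treating the first theorem through the distributive laws of \cite{Beck} and \cite{VO}. I know of no independent proof of the second. The functors between SDCs and DGLAs used below are Pridham's, differently presented. Lemma \ref{diag} and the computation in Lemma \ref{mcexp} come from \cite{Pr3}. The description of denormalisation by exterior algebras is Getzler's (\cite{Get}; see also \cite{CC}). The retraction onto primitives is the classical first Eulerian idempotent (\cite{Lod} \S4.5), used in the spirit of Barr's splitting of the Harrison complex \cite{Barr}. Simplicial coalgebras are applied to the related problem of differentiating higher groups in \cite{Rog}. What I believe to be new is the way these ingredients are made to replace the arguments listed above, in Lemmas \ref{extend} and \ref{bialg} and Theorems \ref{key} and \ref{equiv}.

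Two details of the statements in \cite{Pr1} need adjusting: the numbering of some operators (Remark \ref{numbering}) and the direction of one morphism of DGLAs (Remarks \ref{final}).

\tableofcontents

\section{Pre-requisites}

\subsection{Functors on Artinian rings}

Let $\Lambda$ be a complete Noetherian local ring with residue field $k$, and write $\cC_\Lambda$ for the category of Artinian local $\Lambda$-algebras with that residue field. A functor $P$ from $\cC_\Lambda$ to sets is \emph{smooth} if it preserves surjections, and \emph{homogeneous} if it preserves the fibre products $A\times_{A'}A''$ for which $A\to A'$ is surjective.

Suppose that $P$ is homogeneous and that $P(k)$ is a point. As in \cite{Sch} \S2, the tangent space $t_P=P(k[\epsilon])$ is a vector space, and $P(k\oplus W)=t_P\ten W$ when $W^2=0$. Every surjection in $\cC_\Lambda$ is a composite of small extensions $A\to A'$, meaning those with kernel of length one. For these $A\times_{A'}A\cong A\times_kk[\epsilon]$, so
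\begin{equation}\label{torsor}
P(A)\times_{P(A')}P(A)\cong P(A)\times t_P,
\end{equation}
and the non-empty fibres of $P(A)\to P(A')$ are $t_P$-torsors.

\begin{lemma}\label{group}
A smooth homogeneous functor $P$ from $\cC_\Lambda$ to monoids, with $P(k)=1$, takes values in groups.
\begin{proof}
The multiplication $t_P\times t_P\to t_P$ is linear with unit $0$, so it is addition. By (\ref{torsor}), the kernel of $P(A)\to P(A')$ is therefore a group for every small extension. By induction on length, $P(A')$ is a group. Given $g\in P(A)$, smoothness provides $h$ with $gh$ and $hg$ in the kernel, so $g$ is invertible.
\end{proof}
\end{lemma}

\subsection{Coalgebras}\label{coalgs}

For the rest of this section, $\Lambda=k$ has characteristic zero. Let $C$ be a cocommutative coalgebra with a chosen group-like element $1$. Write $\bar\Delta^{(p)}:C\to(C/k)^{\ten p}$ for the map induced by the iterated coproduct, and set $\Fil_pC=\ker\bar\Delta^{(p+1)}$. We only consider coalgebras with $C=\bigcup_p\Fil_pC$. Define
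$$
\Sp(C)(A)=\Hom_{\mathrm{coalg}}(A^\vee,C)=\{g\in1+C\ten\m_A:\Delta g=g\ten g\}.
$$
Since $C$ is the union of its non-zero finite-dimensional subcoalgebras, whose duals lie in $\cC_k$, the functor $\Sp$ is fully faithful. It takes tensor products to products, and the tangent space of $\Sp(C)$ is the space $\Prim C$ of primitive elements.

For the symmetric coalgebra $C=S(V)$ we have $\Sp(C)(A)=\exp(V\ten\m_A)$, which is smooth and homogeneous, and $\Fil_pC=S^{\le p}(V)$. The coproduct respects this filtration, and there are isomorphisms
\begin{equation}\label{gr}
\bar\Delta^{(p)}:\gr_pC\xrightarrow{\ \sim\ }\big((\Prim C)^{\ten p}\big)^{S_p}.
\end{equation}

The next lemma is a form of the pro-representability theorems of Grothendieck and Schlessinger. A proof is included because tangent spaces may be infinite-dimensional.

\begin{lemma}\label{rep}
If $P$ is smooth and homogeneous, and $P(k)$ is a point, then $P\cong\Sp(S(t_P))$.
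\begin{proof}
Let $V=t_P$. For a non-zero subcoalgebra $C\subset S(V)$, put $P[C]=\Hom(\Sp(C),P)$. This is $\varprojlim P(K^\vee)$, taken over the non-zero finite-dimensional subcoalgebras $K\subset C$. In particular $P[k\oplus V]=\Hom(V,V)$. By Zorn's lemma, $\id_V$ has a maximal extension to an element of some $P[C]$. For any non-zero finite-dimensional subcoalgebra $K\subset S(V)$, homogeneity gives $P[C+K]=P[C]\times_{P[C\cap K]}P[K]$, and this maps onto $P[C]$ by smoothness. Hence $C=S(V)$. The resulting map $\Sp(S(V))\to P$ is bijective on tangent spaces, so it is bijective by (\ref{torsor}) and induction on length.
\end{proof}
\end{lemma}

\subsection{DGLAs}

All DGLAs are concentrated in degrees $\ge0$. The groupoid $\Def_L(A)$ of a DGLA $L$ has as objects the $x\in L^1\ten\m_A$ with $dx+\frac12[x,x]=0$. Its morphisms come from the gauge action of $\exp(L^0\ten\m_A)$, which in the enveloping algebra $\cU L$ reads
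$$
x\mapsto gxg^{-1}-(dg)g^{-1}.
$$

The Poincar\'e--Birkhoff--Witt theorem (\cite{Q} Appendix B, Theorem 2.3) says that symmetrisation $S(L)\to\cU L$ is an isomorphism of DG coalgebras. Thus $\Prim\cU L=L$. Taking logarithms, $\Sp(\cU\mathfrak g)(A)=\exp(\mathfrak g\ten\m_A)$ for an ordinary Lie algebra $\mathfrak g$.

\subsection{Denormalisation}\label{dk}

For a cosimplicial vector space $X$, let $N^nX=\bigcap_i\ker(\sigma^i:X^n\to X^{n-1})$, with differential $d=\sum(-1)^i\pd^i$. Let $\fr:X^m\to X^{m+n}$ and $\bk:X^n\to X^{m+n}$ be induced by $i\mapsto i$ and $i\mapsto m+i$. We use the following theorems, which are \cite{W} \S\S8.3--8.5 read in the opposite category.
\begin{itemize}
\item (Dold--Kan.) $N$ is an equivalence from cosimplicial vector spaces to cochain complexes in degrees $\ge0$, and $\HH^*(NX)=\HH^*(X)$. The space $X^n$ is spanned by $N^nX$ and the images of $\pd^1,\dots,\pd^n$. By symmetry, it is also spanned by $N^nX$ and the images of $\pd^0,\dots,\pd^{n-1}$.
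\item (Eilenberg--Zilber.) The Alexander--Whitney map $NX\ten NY\to N(X\ten Y)$, given by $x\ten y\mapsto\fr x\ten\bk y$, is a quasi-isomorphism.
\end{itemize}

\begin{definition}[\cite{Get}]
Let $K_n$ be the exterior algebra on generators $t_0,\dots,t_n$ of degree $-1$, with $dt_i=1$. These form a cosimplicial commutative DG algebra, a map $\phi$ of ordinals acting by $t_i\mapsto t_{\phi(i)}$. For a complex $V$ in degrees $\ge0$, put
$$
D^nV=\mathrm{Z}^0(K_n\ten V).
$$
Multiplication in $K_n$ gives a natural cosimplicial map $\lambda:DV\ten DW\to D(V\ten W)$. It is associative and symmetric, with unit $k=Dk$.
\end{definition}

Put $\xi_i=t_{i-1}-t_i$, so that $d\xi_i=0$. An element of $K_n\ten V$ is uniquely of the form $a+t_0b$, with $a,b\in\bigwedge(\xi_1,\dots,\xi_n)\ten V$, and it is closed exactly when $b=-da$. Reduction modulo $t_0$ is therefore an isomorphism
\begin{equation}\label{coords}
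D^nV\cong\Big(\bigwedge(\xi_1,\dots,\xi_n)\ten V\Big)^0,
\end{equation}
under which $\lambda$ is still given by multiplication.

\begin{lemma}\label{denorm}
For $v\in V^n$, let $\iota v=\xi_n\cdots\xi_1(v-t_0\,dv)\in D^nV$.
\begin{enumerate}
\item $\iota:V\to NDV$ is an isomorphism of complexes, so $D$ is an equivalence inverse to $N$.
\item $\lambda(\fr\iota v\ten\bk\iota w)=\iota(v\ten w)$.
\item $N\lambda:N((DV)^{\ten p})\to V^{\ten p}$ is an $S_p$-equivariant quasi-isomorphism.
\end{enumerate}
\begin{proof}
We compute modulo $t_0$.
\begin{enumerate}
\item The operator $\sigma^{i-1}$ fixes $t_0$, kills $\xi_i$ and renumbers the other $\xi_j$. Thus $N^nDV$ corresponds to $\xi_n\cdots\xi_1V^n$. To find $d\iota v$, it suffices to find its coefficient of $\xi_{n+1}\cdots\xi_1$. The $\pd^i$ with $i>0$ fix $t_0$, so contribute nothing, while $\pd^0\iota v\equiv\xi_{n+1}\cdots\xi_2(v+\xi_1dv)$ contributes $dv$.
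\item Let $v,w$ have degrees $m,n$. Then $\fr\iota v\equiv\xi_m\cdots\xi_1v$ has degree $0$ and annihilates $-t_m\equiv\xi_1+\dots+\xi_m$. Its product with $\bk\iota w=\xi_{m+n}\cdots\xi_{m+1}(w-t_m\,dw)$ is thus $\xi_{m+n}\cdots\xi_1(v\ten w)$.
\item By part 2, $N\lambda$ is left inverse to the iterated Alexander--Whitney map, which is a quasi-isomorphism. It is equivariant because $\lambda$ is symmetric.\qedhere
\end{enumerate}
\end{proof}
\end{lemma}

From now on, we identify $V$ with $NDV$ by means of $\iota$.

\section{Simplicial Deformation Complexes}

In this section and the next, $\Lambda$ is arbitrary. The definitions are from \cite{Pr1}, in the terminology of \cite{Pr3}.

\subsection{Definitions}

\begin{definition}
A \emph{quasi-comonoid} is a graded monoid $(X^n)_{n\ge0}$, with product $*$, equipped with maps $\pd^i:X^n\to X^{n+1}$ for $1\le i\le n$ and $\sigma^i:X^n\to X^{n-1}$ for $0\le i<n$. These must satisfy the cosimplicial identities and, for $x\in X^m$, the product rules
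$$
\pd^ix*y=\pd^i(x*y),\qquad x*\pd^jy=\pd^{m+j}(x*y),
$$
together with the same rules for $\sigma$. Its Maurer--Cartan set is
$$
\mc(X)=\{\omega\in X^1:\ \sigma^0\omega=1,\ \omega*\omega=\pd^1\omega\}.
$$
\end{definition}

An element $\omega\in\mc(X)$ makes $X$ into a cosimplicial set, with $\pd^0x=\omega*x$ and $\pd^{n+1}x=x*\omega$ for $x\in X^n$. For $x\in X^m$ and $y\in X^n$ we then have
\begin{gather}
\pd^ix*y=\pd^i(x*y)\quad(0\le i\le m),\qquad x*\pd^jy=\pd^{m+j}(x*y)\quad(1\le j\le n+1),\label{rules}\\
\pd^{m+1}x*y=x*\pd^0y.\label{middle}
\end{gather}
Any cosimplicial monoid is a quasi-comonoid under the cup product $x\cup y=\fr x\cdot\bk y$. Its cosimplicial structure is recovered by taking $\omega$ to be the unit $1_1$ in level one.

\begin{definition}
An \emph{SDC} is a functor $E$ from $\cC_\Lambda$ to quasi-comonoids such that each $E^n$ is smooth and homogeneous, and each $E^n(k)$ is a point. By Lemma \ref{group}, $E^0(A)$ is a group. The groupoid $\Def_E(A)$ is given by its action on $\mc(E(A))$ by conjugation.

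The point of $E^1(k)$ makes $E$ cosimplicial on $\cC_k$. The tangent spaces $\fe^n=t_{E^n}$ thus form a cosimplicial vector space, and $\HH^*(E)$ means $\HH^*(N\fe)$. A morphism of SDCs is a \emph{quasi-isomorphism} if it is bijective on $\HH^*$.
\end{definition}

The condition $\sigma^0\omega=1$ is not imposed in \cite{Pr1}, but in an SDC it is automatic: applying $\sigma^0\sigma^0$ to $\omega*\omega=\pd^1\omega$ shows that $\sigma^0\omega$ is an idempotent in the group $E^0(A)$.

\subsection{Diagonals}

A \emph{quasi-bicomonoid} is a bigraded monoid $X^{p,q}$ with two commuting families of operators, $\pd_h,\sigma_h$ acting on $p$ and $\pd_v,\sigma_v$ acting on $q$, each satisfying the axioms above for its own grading. The diagonal $X^{n,n}$ is then a quasi-comonoid, with $\pd^i=\pd_h^i\pd_v^i$ and $\sigma^i=\sigma_h^i\sigma_v^i$. Both main theorems will use the following.

\begin{lemma}[\cite{Pr3} \S1.4]\label{diag}
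The map $f\mapsto(a,c)=(\sigma_v^0f,\sigma_h^0f)$ is a bijection
$$
\mc(\mathrm{diag}\,X)\cong\{(a,c)\in\mc(X^{\bullet,0})\times\mc(X^{0,\bullet}):\ a*c=c*a\},
$$
with inverse $f=a*c$.
\begin{proof}
Applying $\sigma_h^1\sigma_v^0$, $\sigma_h^0\sigma_v^1$, $\sigma_v^0\sigma_v^0$ and $\sigma_h^0\sigma_h^0$ to $f*f=\pd_h^1\pd_v^1f$ yields in turn
$$
a*c=f,\qquad c*a=f,\qquad a*a=\pd_h^1a,\qquad c*c=\pd_v^1c.
$$
Also $\sigma_h^0a=\sigma_v^0c=\sigma^0f=1$. Conversely, for a commuting pair, $f=a*c$ satisfies $\sigma_v^0f=a$, $\sigma_h^0f=c$ and $f*f=a*a*c*c=\pd_h^1a*\pd_v^1c=\pd^1f$.
\end{proof}
\end{lemma}

\section{The SDC of a Square of Adjunctions}

The setting is that of \cite{Pr1} \S3.2. We have a square of functors from $\cC_\Lambda$ to categories,
$$
\xymatrix{\cD\ar[r]^U\ar[d]_V&\cA'\ar[d]^V\\ \cA\ar[r]^U&\cB,}
$$
with adjunctions $F\dashv U$ and $V\dashv G$ compatible with base change. The adjunctions $F\dashv U$ have unit $\eta$ and co-unit $\varepsilon$, and are monadic: they identify the source of $U$ with the category of algebras for $\top=UF$. The adjunctions $V\dashv G$ have unit $\alpha$ and co-unit $\gamma$, and are comonadic: they identify the source of $V$ with the category of coalgebras for $\bot=VG$. The functor $U$ commutes with $V,G,\alpha,\gamma$, and $V$ commutes with $F,\varepsilon,\eta$. As in \cite{Pr1}, canonical isomorphisms are written as equalities.

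We assume that $\cB$ has \emph{uniformly trivial deformation theory}: its functor of morphisms is smooth and homogeneous, and $\cB(A)\to\cB(A')$ is full and essentially surjective whenever $A\to A'$ is surjective. In particular, objects of $\cB(k)$ lift to $\cB(\Lambda)=\varprojlim\cB(\Lambda/\m_\Lambda^n)$. Moreover, for objects $X,Y$ over $R$, where $R=\Lambda$ or $R\in\cC_\Lambda$, the functor $A\mapsto\Hom(X_A,Y_A)$ on $\cC_R$ is smooth and homogeneous.

For $D_0\in\cD(k)$, the objects of $\Def_{\cD,D_0}(A)$ are objects of $\cD(A)$ whose reduction is identified with $D_0$. Its morphisms are those reducing to the identity.

Write $\mu=U\varepsilon F:\top^2\to\top$ and $\nu=V\alpha G:\bot\to\bot^2$. Let $\delta_Y:\top\bot Y\to\bot\top Y$ be the image under $U$ of the map $F\bot Y\to\bot FY$ adjoint to $\bot\eta_Y$, and let $\delta^{p,q}:\top^p\bot^q\to\bot^q\top^p$ be its iterates. These are needed only to match our product with the formula in \cite{Pr1}.

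\subsection{Absorbing the comonad}

In this subsection, we work over a fixed ring in $\cC_\Lambda$.

\begin{definition}
The graded category $\cB^\sharp$ has the same objects as $\cB$. A morphism $X\to Y$ of degree $q$ is a map $h:X\to\bot^qY$ in $\cB$, and its composite with $g$ is $g\bullet h=\bot^qg\circ h$. Put
$$
\pd_v^ih=\bot^{q-i}\nu_{\bot^{i-1}Y}\circ h,\qquad\sigma_v^ih=\bot^{q-i-1}\gamma_{\bot^iY}\circ h.
$$
These satisfy the cosimplicial identities by the comonad axioms, and the product rules for $\bullet$ by naturality of $\nu$ and $\gamma$. Define $\cA^\sharp$ in the same way.
\end{definition}

Since $U$ commutes with $\bot$, $\nu$ and $\gamma$, it extends to a functor $\cA^\sharp\to\cB^\sharp$ commuting with $\pd_v$ and $\sigma_v$.

\begin{lemma}\label{extend}
$F$ extends to a left adjoint $F^\sharp$ of $U:\cA^\sharp\to\cB^\sharp$, with the same unit and co-unit. The monad $T=UF^\sharp$ preserves degrees and commutes with $\pd_v$ and $\sigma_v$. For $h$ of degree $q$, we have $T^ph=\delta^{p,q}\circ\top^ph$.
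\begin{proof}
In degree $q$, the map $u\mapsto Uu\bullet\eta_X$ is the original adjunction bijection
$$
\Hom_\cA(FX,\bot^qY)\cong\Hom_\cB(X,U\bot^qY)=\Hom_\cB(X,\bot^qUY).
$$
So $\eta_X$ is still a universal arrow, which gives the left adjoint (\cite{Mac} \S IV.1, Theorem 2). Explicitly, for $h:X\to Y$ in $\cB^\sharp$, the morphism $F^\sharp h$ is the unique solution $u$ of
$$
Uu\bullet\eta_X=\eta_Y\bullet h.
$$
Applying $\pd_v^i$ or $\sigma_v^i$ to this equation shows that $F^\sharp$ commutes with them. Finally, $\delta^{1,q}\circ\top h$ is of the form $Uu$, and this $u$ solves the equation because $\delta^{1,q}\circ\eta=\bot^q\eta$. This proves the formula for $p=1$, and the general case follows by iteration.
\end{proof}
\end{lemma}

For $B\in\cB$, let $X^{p,q}(B)=\Hom_\cB(\top^pB,\bot^qB)$, the set of morphisms $T^pB\to B$ of degree $q$. For $g\in X^{p,q}(B)$, put
$$
g*h=g\bullet T^ph,\qquad\pd_h^ig=g\bullet T^{i-1}\mu_{T^{p-i}B},\qquad\sigma_h^ig=g\bullet T^i\eta_{T^{p-i-1}B}.
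$$
Then $X(B)$ is a quasi-bicomonoid. Indeed, $*$ is associative because $T$ is a functor. The horizontal operators satisfy the cosimplicial identities by the monad axioms, and the product rules by naturality of $\mu$ and $\eta$ on $\cB^\sharp$. The vertical product rules hold because $T$ commutes with $\pd_v$ and $\sigma_v$. The two families commute, one being given by precomposition in $\cB$ and the other by postcomposition.

\begin{lemma}\label{pairs}
Consider the category of pairs $(B,f)$ with $f\in\mc(\mathrm{diag}\,X(B))$, whose morphisms are maps $g:B\to B'$ with $\bot g\circ f=f'\circ\top g$. The functor
$$
Z\mapsto\big(UVZ,\ UV(\alpha_Z\circ\varepsilon_Z)\big)
$$
is an equivalence from $\cD$ to this category.
\begin{proof}
By Lemma \ref{diag}, $f$ amounts to a commuting pair of Maurer--Cartan elements $a:\top B\to B$ and $c:B\to\bot B$. Since $a=\gamma\circ f$, $c=f\circ\eta$ and $f=c*a=c\circ a$, a map $g$ is a morphism of pairs exactly when it is compatible with both $a$ and $c$.

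The equations for $a$ say that $(B,a)$ is a $\top$-algebra. By monadicity we may take $(B,a)=(UY,U\varepsilon_Y)$, with $Y\in\cA$. Then $a*c=U(\varepsilon_Y\bullet F^\sharp c)$. Here $\varepsilon_Y\bullet F^\sharp c$ is the adjoint of $c:UY\to U\bot Y$, and the original adjunction expresses the same map as $\varepsilon_{\bot Y}\circ Fc$. Hence $a*c=c*a$ reads
$$
U\varepsilon_{\bot Y}\circ\top c=c\circ U\varepsilon_Y.
$$
This says that $c$ is a map of $\top$-algebras, that is, a morphism $Y\to\bot Y$ in $\cA$. The equations for $c$ say that this morphism is a coalgebra structure. So the category of pairs is equivalent to that of $\bot$-coalgebras in $\cA$, and hence to $\cD$ by comonadicity. An object $Z$ of $\cD$ corresponds to $a=UV\varepsilon_Z$ and $c=UV\alpha_Z$.
\end{proof}
\end{lemma}

\subsection{The deformation groupoid}

Let $\varepsilon^n:(FU)^n\to\id$ and $\alpha^n:\id\to(GV)^n$ be the iterated co-unit and unit on $\cD$.

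\begin{theorem}\label{main}
Take $D_0\in\cD(k)$, and let $B\in\cB(\Lambda)$ lift $UVD_0$. Let $E^n(A)$ be the set of maps $\top^nB_A\to\bot^nB_A$ reducing to $UV(\alpha_{D_0}^n\circ\varepsilon_{D_0}^n)$. With the operators $\pd^i=\pd_h^i\pd_v^i$ and $\sigma^i=\sigma_h^i\sigma_v^i$, and the product
$$
g*h=\bot^ng\circ\delta^{m,n}\circ\top^mh\qquad(g\in E^m,\ h\in E^n),
$$
$E$ is an SDC, and $\Def_{\cD,D_0}\simeq\Def_E$.
\begin{proof}
By Lemma \ref{extend}, the displayed product is that of $\mathrm{diag}\,X(B_A)$. Let $f_0=c_0*a_0$ be the Maurer--Cartan element attached to $D_0$. Its powers are
$$
f_0^{*n}=c_0^{*n}*a_0^{*n}=UV(\alpha_{D_0}^n\circ\varepsilon_{D_0}^n),
$$
and this family is closed under $*$, $\pd^i$ and $\sigma^i$. Thus $E(A)$ is a quasi-comonoid. Each $E^n$ is smooth and homogeneous by the hypothesis on $\cB$.

The equivalence of Lemma \ref{pairs} commutes with base change. It therefore identifies $\Def_{\cD,D_0}(A)$ with the category of pairs $(B',f)$ over $A$ whose reduction is identified with $(B_k,f_0)$. By fullness, the identification $B_k\cong B'_k$ and its inverse lift to maps between $B_A$ and $B'$. Both composites are invertible, by Lemma \ref{group} applied on $\cC_A$ to endomorphisms reducing to the identity. So every object is isomorphic to one with $B'=B_A$ and the trivial identification. The full subcategory of these objects is $\Def_E(A)$.
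\end{proof}
\end{theorem}

\begin{remark}\label{numbering}
Our vertical operators count the factors of $\bot^n$ from the inside, as the product rules for $*$ require. The formulae of \cite{Pr1} count them from the outside. The two conventions agree on $E^1$, so they define the same groupoid.
\end{remark}

\section{Comparison of SDCs with DGLAs in Characteristic Zero}

Now let $\Lambda=k$ be a field of characteristic zero. If $R$ is a DG algebra in degrees $\ge0$, then $DR$ is a cosimplicial algebra. By Lemma \ref{denorm}, its cup product restricts to the given product on $R=NDR$.

\subsection{SDC $\leadsto$ DGLA}

Fix an SDC $E$. By Lemma \ref{rep}, $E^n=\Sp(C^n)$ for a coalgebra $C^n\cong S(\fe^n)$. Since $\Sp$ is fully faithful, $C$ is a cosimplicial coalgebra, functorial in $E$, with $\Prim C=\fe$. It carries coalgebra maps $*:C^m\ten C^n\to C^{m+n}$ satisfying the same identities as the product of $E$.

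Let $H=NC$. The product rules for $\sigma$ show that $H$ is closed under $*$, and (\ref{rules}) and (\ref{middle}) show that $d$ is a derivation. So $H$ is a DG algebra. We identify $C$ with $DH$. As $D$ is fully faithful, there is a unique chain map $\nabla:H\to H\ten H$ with
\begin{equation}\label{nabla}
D\nabla=\lambda\circ\Delta:\ C\to C\ten C\to D(H\ten H).
\end{equation}

\begin{lemma}\label{bialg}
The product $*$ on $C$ is the cup product of $DH$, and $\nabla$ makes $H$ a cocommutative DG bialgebra.
\begin{proof}
The products $*$ and $\cup$ agree on normalised elements, and both satisfy (\ref{rules}). By the spanning statements in \S\ref{dk} and induction on $m+n$, they agree on $C^m\ten C^n$.

Since $\lambda$ is natural, associative, symmetric and unital, and $D$ is faithful, $\nabla$ inherits coassociativity, cocommutativity and a co-unit from $\Delta$. Because $*$ is a coalgebra map, $\Delta:C\to C\ten C$ and the co-unit preserve cup products. So does $\lambda:DH\ten DH\to D(H\ten H)$, being a map of cosimplicial algebras. Hence $D\nabla$ preserves cup products, and $\nabla$ is multiplicative.
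\end{proof}
\end{lemma}

\begin{definition}
Let $\cL(E)=\Prim H$, a DGLA under the graded commutator.
\end{definition}

By (\ref{nabla}), $\cL(E)$ contains $N\fe$.

\begin{theorem}\label{key}
The inclusion $N\fe\to\cL(E)$ is a quasi-isomorphism.
\begin{proof}
Write $M=N\fe$ and $L=\cL(E)$. Filter $H$ by $\Fil_pH=N\Fil_pC$, and $L$ by $\Fil_pL=L\cap\Fil_pH$. These filtrations are exhaustive, with $\Fil_1H=k\oplus M$ and $\Fil_1L=M$. The product of $H$ respects the filtration because $*$ is a coalgebra map, and $\nabla$ does so by (\ref{nabla}).

The reduced iterated coproducts $\bar\nabla^{(p)}:H\to(H/k)^{\ten p}$ satisfy $D\bar\nabla^{(p)}=\lambda\circ\bar\Delta^{(p)}$. So $\bar\nabla^{(p)}$ kills $\Fil_{p-1}H$, and by (\ref{gr}) it induces on $\gr_pH$ the map
$$
q_p:\ \gr_pH\cong N(\fe^{\ten p})^{S_p}\xrightarrow{\ N\lambda\ }(M^{\ten p})^{S_p}.
$$
This is a quasi-isomorphism by Lemma \ref{denorm}, since taking $S_p$-invariants is exact in characteristic zero.

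Next, $L$ is a filtered retract of $H$. Let $\star$ be the convolution product on maps from $H$ to an algebra, with unit $u$, and put
$$
e=\log(\id_H)=\sum_{r\ge1}\frac{(-1)^{r-1}}{r}(\id_H-u)^{\star r}.
$$
The $r$th term factors through $\bar\nabla^{(r)}$. Hence the sum is finite on each $\Fil_pH$, and $e$ is a filtered chain map restricting to the identity on $L$. If $i_1,i_2:H\to H\ten H$ are the two inclusions, then $\nabla=i_1\star i_2=i_2\star i_1$ by cocommutativity. As $\nabla$, $i_1$ and $i_2$ are algebra maps,
$$
\nabla\circ e=\log(i_1\star i_2)=\log i_1+\log i_2=(i_1+i_2)\circ e,
$$
so $e$ takes values in $L$.

It follows that $\gr_pL\to\gr_pH$ is injective on cohomology, and so is its composite with $q_p$. For $p\ge2$ this composite is zero, because $\bar\nabla^{(p)}$ kills primitives. Thus $\gr_pL$ is acyclic for $p\ge2$. All the inclusions $M=\Fil_1L\subset\Fil_2L\subset\cdots$ are therefore quasi-isomorphisms, and their union is $L$.
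\end{proof}
\end{theorem}

\subsection{DGLA $\leadsto$ SDC}

\begin{definition}
For a DGLA $L$, the denormalisation $DL$ is a cosimplicial Lie algebra. Let $\cE(L)$ be the SDC given by the cosimplicial groups
$$
\cE(L)^n(A)=\exp(D^nL\ten\m_A)
$$
with their cup product.
\end{definition}

The tangent space of $\cE(L)$ is $DL$, so $\HH^*(\cE(L))=\HH^*(L)$.

\begin{lemma}\label{mcexp}
There is a natural isomorphism $\Def_L\cong\Def_{\cE(L)}$.
\begin{proof}
We compute in $D(\cU L)\ten A$. The elements $\omega\in\cE(L)^1(A)$ with $\sigma^0\omega=1$ are the exponentials of elements $x\in N^1DL\ten\m_A=L^1\ten\m_A$. Since $\xi_1^2=0$, we have $\omega=1_1+x$. Therefore
$$
\omega\cup\omega-\pd^1\omega=\pd^0x-\pd^1x+\pd^2x+x\cup x=dx+\tfrac12[x,x],
$$
which matches the objects. The group $\cE(L)^0(A)$ is $\exp(L^0\ten\m_A)$. For $g$ in this group, $g\cup1_1=\pd^1g=1_1\cup g-dg$, so
$$
g\cup\omega\cup g^{-1}=1_1+gxg^{-1}-(dg)g^{-1},
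$$
which matches the actions.
\end{proof}
\end{lemma}

\subsection{The equivalence}

\begin{theorem}\label{equiv}
For every SDC $E$ and every DGLA $L$ in non-negative degrees, there are natural
\begin{enumerate}
\item isomorphisms $\HH^*(E)\cong\HH^*(\cL(E))$ and $\HH^*(L)\cong\HH^*(\cE(L))$;
\item quasi-isomorphisms of SDCs $E\to\cE(\cL(E))$;
\item quasi-isomorphisms of DGLAs $\cL(\cE(L))\to L$, left inverse to natural quasi-isomorphisms of complexes $L\to\cL(\cE(L))$;
\item isomorphisms $\Def_E\cong\Def_{\cL(E)}$ and $\Def_L\cong\Def_{\cE(L)}$.
\end{enumerate}
In particular, $\cL$ and $\cE$ preserve quasi-isomorphisms, and become mutually inverse equivalences once these are inverted.
\begin{proof}
$ $
\begin{enumerate}
\item The first isomorphism is Theorem \ref{key}, and the second was noted above.

\item For $g\in D^nH\ten A$, let $g_1,g_2\in D^n(H\ten H)\ten A$ be its images under $i_1,i_2$. They commute, and $\lambda(g\ten g)=g_1g_2$. If $g\equiv1\bmod\m_A$, then $(D\nabla)g=g_1g_2$ is equivalent to $(D\nabla)\log g=\log g_1+\log g_2$. By exactness of $D$, this means that $\log g\in D^n\cL(E)\ten\m_A$. Hence
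\begin{align*}
\cE(\cL(E))^n(A)&=\{g\in1+C^n\ten\m_A:\ \lambda(\Delta g-g\ten g)=0\},\\
E^n(A)&=\{g\in1+C^n\ten\m_A:\ \Delta g-g\ten g=0\}.
\end{align*}
By Lemma \ref{bialg}, both take their operators and product from $C$. So $E$ is a sub-SDC of $\cE(\cL(E))$. On normalised tangent spaces, the inclusion is the quasi-isomorphism of Theorem \ref{key}.

\item For $E=\cE(L)$ we have $C=\cU(DL)$, and $*$ is the cup product of this cosimplicial algebra. The inclusion $DL\subset D(\cU L)$ extends to a map of cosimplicial algebras $\phi:\cU(DL)\to D(\cU L)$. This preserves cup products, so $\psi=N\phi:H\to\cU L$ is a map of DG algebras. If $\nabla'$ is the coproduct of $\cU L$, then
$$
D\nabla'\circ\phi=\lambda\circ(\phi\ten\phi)\circ\Delta,
$$
both sides being algebra maps which agree on $DL$. By (\ref{nabla}), this says that $\nabla'\psi=(\psi\ten\psi)\nabla$. Thus $\psi$ restricts to a map of DGLAs $\cL(\cE(L))\to\Prim\cU L=L$. It is left inverse to the inclusion of $N\fe=L$, which is a quasi-isomorphism by Theorem \ref{key}.

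\item By Lemma \ref{mcexp}, it suffices to show that $E\subset\cE(\cL(E))$ is an equality in level $0$ and on Maurer--Cartan elements. In level $0$, this holds because $\lambda$ is an isomorphism there.

In level $1$, (\ref{coords}) identifies $C^1$ with $H^0\oplus\xi_1H^1$, so the kernel of $\lambda$ is $N^1C\ten N^1C$. This is killed by both $\sigma^0\ten\id$ and $\id\ten\sigma^0$. If $\omega\in\mc(\cE(\cL(E))(A))$, then $\Delta\omega-\omega\ten\omega\in\ker\lambda$, and therefore
$$
(\id\ten\sigma^0)\Delta\omega=\omega\ten1,\qquad(\sigma^0\ten\id)\Delta\omega=1\ten\omega.
$$
Now $\Delta$ preserves the operators and the product. So $\Delta\omega$ is a Maurer--Cartan element of the diagonal of the quasi-bicomonoid $C^p\ten C^q\ten A$. Lemma \ref{diag} gives
$$
\Delta\omega=(\omega\ten1)*(1\ten\omega)=\omega\ten\omega,
$$
so $\omega\in E^1(A)$, as required.\qedhere
\end{enumerate}
\end{proof}
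\end{theorem}

\begin{remarks}\label{final}
$ $
\begin{enumerate}
\item The functors $\cL$ and $\cE$ agree with those of \cite{Pr1}. In the coordinates (\ref{coords}), the top coefficient of a product is a signed sum over decompositions $\{1,\dots,n\}=I\sqcup J$. The coefficient indexed by $I$ is read off by applying the codegeneracies which kill the $\xi_j$ for $j\in J$. Thus $N\lambda$ is the shuffle map. It follows that $H$ is the continuous dual of the Hopf algebra $\bar N(\mathcal Q)$ of \cite{Pr1} \S6.3, with primitives corresponding to derivations, and that $\cE(L)$ is the SDC of \cite{Pr1} \S6.4.1. Theorem \ref{equiv} therefore recovers statements 6.19--6.22 of that paper, the proof above making no use of this identification.

\item The quasi-isomorphism $L\to\cL(\cE(L))$ of \cite{Pr1} Corollary 6.21 has to be read as a map of complexes, since in general there is no quasi-isomorphism of DGLAs in this direction. Take $L=kx$, with $x$ of degree $1$. Then $\cL(\cE(L))^0=0$, so by Theorem \ref{key} the $1$-cocycles of $\cL(\cE(L))$ are the multiples of $x$. The bracket $[x,x]$ vanishes in $L$, but in $\cL(\cE(L))$ it is the non-zero element $2\,\pd^2x\cdot\pd^0x$ of the polynomial ring $\cU(D^2L)$. Part 3 of Theorem \ref{equiv} supplies the morphism of DGLAs which the equivalence requires.
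\end{enumerate}
\end{remarks}

\end{document}
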